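\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{policy}{Policy}

\newcommand{\E}{\mathbb E}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\BRev}{\mathrm{BRev}}
\newcommand{\vb}{\overline v}

\begin{document}

\title{The exact cost of pure bundling with many goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller of many goods can capture nearly all of a buyer's surplus with one bundle at one price, yet this offer is generally not optimal.
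We study a seller of $n$ goods who faces an additive buyer with independent, identically distributed values, and we measure what pure bundling loses relative to the optimal mechanism.
We show that the loss is governed by the upper endpoint of the value distribution.
For a positive Lipschitz density on a bounded interval, it equals $(D+o(1))\sqrt n/(\ln n)^{3/2}$, where $D$ is a universal positive constant times an explicit function of the primitives.
If the upper tail has index $\theta<2$, the exponent $3/2$ becomes $(2+\theta)/(4-2\theta)$.
If $\theta\ge2$, the loss is smaller than $\sqrt n$ divided by any power of $\ln n$.
For $\theta<2$, we recover the loss with a dual-track mechanism that sells the grand bundle to almost everyone and lets the remaining buyers purchase a small fraction of the goods.
A menu whose size does not depend on $n$ recovers any prescribed share of the loss below one.
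\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Bundling many goods makes a buyer's willingness to pay predictable.
A seller who offers only the grand bundle therefore earns almost the entire surplus when the number of goods is large \citep{Arm,BB}.
Even so, the grand bundle need not be optimal.
With uniformly distributed values, it is suboptimal for every sufficiently large number of goods \citep{DDT}.
These results leave open how much revenue pure bundling gives up and which offers recover it.

We study a seller of $n$ goods and one buyer with additive, independent and identically distributed values.
The seller may use any mechanism, including a menu with infinitely many lotteries.
We call the difference between optimal revenue and the best grand-bundle revenue \emph{residual revenue}.
Comparing bundling with the full surplus bounds residual revenue by $O(\sqrt{n\ln n})$.
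We know of no sharper bound in the literature, and of no lower bound that grows with $n$.

The difficulty is that the optimal mechanism is unknown for general distributions.
Our approach comes from the study of hiring with manipulable reports by \citet{QY}.
They show that dispersion in a second private characteristic limits what every screening rule can achieve, and that the remaining gain comes from otherwise excluded applicants near an endpoint of the distribution.
In our problem, the second characteristic is the way a buyer's total value is spread across goods.
Any offer other than the grand bundle, or a lottery over it, gives her rents on this characteristic.
The rents are smallest, relative to the surplus created, when the offer contains only goods that she values near the top of the support.

Our first main result bounds residual revenue uniformly over mechanisms.
Suppose a value lies within $x$ of its upper endpoint with probability of order $x^\theta$.
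For $\theta<2$, residual revenue is at most of order $\sqrt n/(\ln n)^{(2+\theta)/(4-2\theta)}$.
For $\theta\ge2$, it is smaller than $\sqrt n$ divided by any power of $\ln n$.

Our second main result shows that the first bound is exact and identifies its constant.
In the leading case of a positive density $f$ with mean $\mu$, standard deviation $\sigma$ and upper endpoint $\vb$,
\[
\Rev_n-\BRev_n=(\kappa_1+o(1))\,f(\vb)^2\Big(\frac{\vb\sigma}{\mu}\Big)^3\frac{\sqrt n}{(\ln n)^{3/2}} .
\]
The constant $\kappa_1\in[\pi/9,\infty)$ does not depend on the distribution.
It is the value of a screening problem in which the type is an integrated Brownian motion.
A dual-track mechanism attains this gain.
Its first track is the grand bundle.
Its second track lets the buyer choose her favorite goods, in numbers of order $n/\ln n$.

To see where the rate comes from, consider the buyers who reject the grand bundle.
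They have mass of order $1/\sqrt{n\ln n}$, so excluding them costs about $\sqrt{n/\ln n}$.
Selling them their best $\alpha n$ goods recovers a share of order $\alpha$ of this cost.
The value of those goods varies by about $\sqrt n\,\alpha^{3/2}$ among buyers with the same total value, and the resulting rent draws marginal buyers away from the grand bundle.
Near the bundle price, the density of total value changes by a constant factor over a distance of $\sqrt{n/\ln n}$.
The cost of exclusion therefore grows by a share of order $\alpha^{3/2}\sqrt{\ln n}$.
The two effects balance at $\alpha\asymp1/\ln n$.

Finally, the universality of $\kappa_1$ lets us transfer information between distributions.
Combined with a recent solution of the uniform case, it implies that deterministic prices based on bundle size recover asymptotically all residual revenue for every positive Lipschitz density.
We do not obtain a closed form for $\kappa_1$, and for $\theta\ge2$ we prove only an upper bound.

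\subsection{Related Literature}

The many-good limit goes back to \citet{Arm} and \citet{BB}.
A related literature gives approximation ratios that hold for all distributions \citep{HN,LY,BILW}.
In particular, pure bundling earns a constant fraction of optimal revenue for independent, identically distributed goods \citep{LY}.
We fix the distribution and study the additive difference.

Exact results show that this difference depends on the distribution.
It is zero for independent, identically distributed exponential values \citep{Gia}.
It is positive for uniform values and large $n$ \citep[Theorem~6]{DDT}, and \citet{CG} extend this suboptimality to other distributions.
For uniform values on $[0,1]$, \citet{GK} construct the Straight-Jacket Auction and prove it optimal for up to six goods.
A recent preprint proves it optimal for every number of goods \citep{SJA}.
Our results give the size of the difference, and they apply to distributions for which no exact solution is available.

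The closest asymptotic comparison with unrestricted mechanisms is by \citet{FII}.
They fix the number of goods and let the seller's information become precise.
They show that bundling and the optimal mechanism fall short of the first best by the same leading term.
Like them, we pass to a Gaussian model and integrate incentive constraints along lines on which total value varies.
Residual revenue is of smaller order than that leading term, so we also need the constraints between buyers with the same total value.

Our treatment of those constraints follows \citet{QY}.
We take three ideas from their paper.
The first is to bound the sensitivity of every mechanism by integrating by parts over a dispersed characteristic.
The second is to bound the gain separately within each group of agents and localize it at an endpoint.
The third is to attain the bound with an optional second track.
Their groups are observable and their dispersed characteristic is one-dimensional.
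Our groups are defined by a private total value, and the dispersed characteristic is a Gaussian process.
We also use the symmetrization of \citet{DW} and a variant of the price-discount argument that \citet{BBHM} attribute to Nisan.

Our last result concerns bundle-size pricing.
\citet{CLS} find numerically that it comes close to mixed bundling, and \citet{AAR} prove its asymptotic optimality at first order.
Pure bundling is already optimal at first order in our model.
The comparison at the scale of residual revenue separates the two.

\section{The Model}\label{sec:model}

\subsection{Goods and values}

A seller has $n$ goods and no production costs.
The buyer's values $v_1,\dots,v_n$ are independent draws from a density $f$ on $[\underline v,\vb]$, where $0\le\underline v<\vb<\infty$.
Their mean is $\mu$ and their variance is $\sigma^2$.

\begin{assumption}[Upper tail]\label{ass}
The density is $f(v)=(\vb-v)^{\theta-1}f_0(v)$, where $\theta>0$ and $f_0$ is Lipschitz and strictly positive on $[\underline v,\vb]$.
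\end{assumption}

Thus $\Pr\{v_i>\vb-x\}\sim\beta x^\theta$ as $x\downarrow0$, where $\beta\triangleq f_0(\vb)/\theta$.
A positive Lipschitz density has $\theta=1$ and $\beta=f(\vb)$.
Write $\gamma\triangleq1/\theta$ and $b\triangleq\beta^{-\gamma}$.
The letter $C$ denotes a finite constant that may change between lines.
It depends only on $f$ and on an exponent $\rho$ fixed in Section~\ref{sec:collapse}.

Let $Q(\alpha)$ be the value exceeded with probability $\alpha$, and let $q\triangleq-Q'$.
Then
\begin{equation}\label{eq:q}
q(\alpha)=\alpha^{\gamma-1}q_0(\alpha),\qquad C^{-1}\le q_0\le C,\qquad q_0(0)=\gamma b,\qquad |q_0'(\alpha)|\le C\alpha^{\gamma-1}.
\end{equation}
To verify this, put $x=\vb-Q(\alpha)$.
We have $\alpha=x^\theta g(x)$, where $g(x)=\int_0^1s^{\theta-1}f_0(\vb-sx)\,ds$ is positive and Lipschitz.
Hence $q_0=g(x)^{1-\gamma}/f_0(\vb-x)$ is a positive Lipschitz function of $x$, and $dx/d\alpha=q$.

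\subsection{Mechanisms}\label{sec:mech}

A mechanism consists of measurable allocation probabilities $x(v)\in[0,1]^n$ and a payment $P(v)$.
It must satisfy
\[
v\cdot x(v)-P(v)\ge\max\{0,\ v\cdot x(v')-P(v')\}\qquad\text{for all }v,v'.
\]
Let $\Rev_n$ be the supremum of $\E[P(v)]$.
Let $\BRev_n$ be the best revenue from posting one price for the grand bundle.

Every mechanism can be replaced by a menu of lotteries over bundle sizes.
Let $T_v(k/n)$ be the sum of the $k$ largest values, and extend $T_v$ to $[0,1]$ by linear interpolation.
For a probability measure $\nu$ and a function $h$, write $\nu\cdot h\triangleq\int h\,d\nu$.
Averaging a mechanism over permutations of the goods preserves its constraints and its revenue.
In the averaged mechanism, any rearrangement of $x(v)$ is available at price $P(v)$.
Order its coordinates as $x_{(1)}\ge\dots\ge x_{(n)}$, with $x_{(0)}=1$ and $x_{(n+1)}=0$, and let $\nu$ put mass $x_{(k)}-x_{(k+1)}$ on $k/n$.
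The best rearrangement is worth $\nu\cdot T_{v'}$ to type $v'$, and incentive compatibility forces $v\cdot x(v)=\nu\cdot T_v$.

We may therefore assume that the buyer maximizes $\nu\cdot T_v-P$ over a menu of options $(\nu,P)$ containing the null option $(\delta_0,0)$.
If $u(v)$ is her utility and $\nu$ her choice, then
\begin{equation}\label{eq:loss}
n\mu-\E[P]=\E[u(v)]+\E[T_v(1)-\nu\cdot T_v].
\end{equation}
The seller's shortfall from full surplus is rent plus unrealized value.
We call a menu \emph{bundle-size pricing} if all its lotteries are point masses.

\subsection{Many goods and the asymptotic analysis}

We hold $f$ fixed and let $n\to\infty$.
Define
\[
m(\alpha)\triangleq\int_0^\alpha Q,\qquad w\triangleq\frac m\mu,\qquad
c(\alpha)\triangleq\frac1{\sigma^2}\int_0^\alpha q(s)\,[m(s)-s\mu]\,ds,\qquad e\triangleq w-c .
\]
The best $\alpha n$ goods carry a share $w(\alpha)$ of total value.
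Their value rises by about $c(\alpha)$ when total value rises by one.
The difference $e$ is the seller's advantage from selling these goods instead of a lottery over the grand bundle with the same exposure to total value.

Let $k_\alpha$ be $1/\sigma$ times the projection of $(Q-Q(\alpha))_+$ onto the orthogonal complement of $\{1,Q\}$ in $L^2[0,1]$.
Let $Y$ be standard normal, let $W$ be an independent Brownian motion, and set
\[
X(\alpha)\triangleq\int_0^1k_\alpha\,dW .
\]
Note that $X(0)=X(1)=0$.
With $\varphi$ and $\Phi$ the standard normal density and distribution function, define for large $n$
\[
\Lambda\triangleq\frac{\mu\sqrt n}\sigma,\qquad \Lambda\varphi(t)=1\ \ (t>0),\qquad
\ell\triangleq t+\Lambda\Phi(-t),\qquad \varepsilon\triangleq n^{-\min\{\gamma,1\}/3}.
\]
Then $t^2=\ln n+O(1)$ and $\Lambda\Phi(-t)\le1/t$.

\begin{lemma}[Gaussian approximation]\label{lem:gauss}
For all large $n$, $v$ and $(Y,X)$ can be coupled so that, on an event $\mathcal G$ of probability at least $1-n^{-2}$,
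\[
\sup_\alpha\Big|\frac{T_v(\alpha)-nm(\alpha)}{\sigma\sqrt n}-c(\alpha)Y-X(\alpha)\Big|\le\varepsilon,
\qquad\sup_\alpha|c(\alpha)Y+X(\alpha)|\le Ct .
\]
\end{lemma}

Thus $Y$ is the buyer's standardized total value, and $X$ describes how that value is spread across goods.
The next lemma collects the estimates we need.
Write $|k|_A$ for the supremum of $|k|$ on $[0,A]$ plus its total variation there.

\begin{lemma}[Shape estimates]\label{lem:shape}
\begin{enumerate}
\item[(i)] The function $c$ increases from $0$ to $1$, with $c(\alpha)\le C\alpha^{1+\gamma}$ and $C^{-1}(1-\alpha)^2\le1-c(\alpha)\le C(1-\alpha)^2$.
\item[(ii)] There is $R\ge1$ with $1-c\le R(1-w)$. Also, $e(\alpha)\le\vb\alpha/\mu$ and $e(\alpha)\le C\alpha(1-\alpha)^2$.
\item[(iii)] Let $k^0_\alpha(s)\triangleq(b/\sigma)(\alpha^\gamma-s^\gamma)_+$ and $0<A\le1/2$.
Then $|k_\alpha|_A\le C\alpha^\gamma(1-\alpha)^2$ for all $\alpha$, and $|k_\alpha-k^0_\alpha|_A\le CA^{\gamma+\min\{\gamma,1\}}$ for $\alpha\le A$.
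Moreover, $\|k_\alpha-k^0_\alpha\|_2=o(\alpha^{\gamma+1/2})$ as $\alpha\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Bundling revenue]\label{prop:brev}
$\BRev_n=n\mu-\sigma\sqrt n\,(\ell+O(\varepsilon))$.
\end{proposition}

These three statements are proved in Appendix~\ref{app:model}.
The proof of the proposition shows that the best bundle price is essentially $n\mu-\sigma\sqrt n\,t$, which excludes buyers with $Y<-t$.

\section{First-Order Behavior: Collapse to the Grand Bundle}\label{sec:collapse}

An offer that selects the buyer's best goods creates extra surplus, measured by $e$.
It also exposes her payoff to $X$.
We show that the resulting rents leave little for any mechanism to gain over the grand bundle.

\subsection{Dispersion among buyers with the same total value}

\begin{definition}[Gaussian menu]
A Gaussian menu is a finite set of pairs $(\nu,\pi)$ that contains $(\delta_0,0)$, where $\nu$ is a finitely supported probability measure on $[0,1]$ and $\pi\in\mathbb R$.
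A buyer with $Y=y$ obtains
\[
u_y\triangleq\max_{(\nu,\pi)}\{(\nu\cdot c)\,y+\nu\cdot X-\pi\}\ge0
\]
and chooses the lottery $\nu_y$, breaking ties in a fixed order.
\end{definition}

Define the \emph{within-group value} by
\begin{equation}\label{eq:V}
V(t)\triangleq\sup\E[\nu_0\cdot e-t\,u_0]\ \ge0,
\end{equation}
where the supremum is over Gaussian menus.
A change in $y$ only shifts the prices of non-null options, so $\E[\nu_y\cdot e-tu_y]\le V(t)$ for every $y$.

For $\theta<2$, define the scales
\begin{equation}\label{eq:scales}
\lambda\triangleq\Big(\frac{\vb\sigma}{\mu bt}\Big)^{1/(\gamma-1/2)},\qquad
\tau\triangleq\frac{\vb\lambda}\mu,\qquad
s_n\triangleq\frac{\sigma\sqrt n\,\tau}t .
\end{equation}
The share $\lambda$ is the bundle size at which extra surplus and rent are comparable.
The definitions give
\begin{equation}\label{eq:scaleid}
\frac\tau t=\frac b\sigma\lambda^{\gamma+1/2},\qquad
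s_n\sim\beta^{2/(2-\theta)}\Big(\frac{\vb\sigma}\mu\Big)^{\frac{2+\theta}{2-\theta}}\frac{\sqrt n}{(\ln n)^{\frac{2+\theta}{4-2\theta}}} .
\end{equation}

\subsection{Collapse to the grand bundle}

\begin{theorem}[Collapse to the grand bundle]\label{thm:collapse}
Suppose Assumption~\ref{ass} holds.
If $\theta<2$, then $\Rev_n-\BRev_n=O(s_n)$.
If $\theta\ge2$, then $\Rev_n-\BRev_n=O(\sqrt n/(\ln n)^k)$ for every $k>0$.
\end{theorem}

In both cases, residual revenue is negligible relative to the cost of exclusion under bundling, which has order $\sqrt{n/\ln n}$.
The threshold $\theta=2$ compares two powers of the bundle size.
Extra surplus has order $\alpha$, while $X(\alpha)$ has order $\alpha^{\gamma+1/2}$.
Small bundles carry relatively little rent exactly when $\gamma>1/2$.

The theorem follows from a bound with a free size threshold $A$.
We use the following conventions.
\begin{itemize}
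\item If $\theta<2$, fix $\rho\in(1/2,\min\{\gamma,1\})$, allow any $A\in(0,1/2]$, and set $L_A\triangleq A^{1/2-\rho}$.
\item If $\theta\ge2$, fix any $\rho\in(0,\gamma)$, take $A=0$, and set $L_0\triangleq1$.
\end{itemize}
In both cases, let $p\triangleq1/(1+\gamma-\rho)\in(0,1)$ and $E_A\triangleq(L_A^p/t)^{1/(1-p)}$.

\begin{proposition}[Loss bound for pure bundling]\label{prop:bound}
For all large $n$ and every allowed $A$,
\begin{align}
\frac{\Rev_n-\BRev_n}{\sigma\sqrt n}&\le\frac{V(t)}t+C\Big(\frac{A^2}t+E_A+t\sqrt\varepsilon\Big),\label{eq:bound}\\
\frac{V(t)}t&\le C\Big(\frac At+E_A\Big).\label{eq:Vbound}
\end{align}
\end{proposition}

The term $V(t)/t$ is the gain from buyers excluded by bundling.
The remaining terms bound the gain from all other buyers and the approximation error.

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
The term $t\sqrt\varepsilon$ is smaller than every negative power of $t$.
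Suppose $\theta<2$.
Since $1/t\asymp\lambda^{\gamma-1/2}$ and $p(1/2-\rho)=1-p(\gamma+1/2)$,
\begin{equation}\label{eq:EA}
E_{K\lambda}\le CK^{-(\rho-1/2)p/(1-p)}\,\frac\lambda t\qquad\text{whenever }0<K\lambda\le1/2 .
\end{equation}
Taking $A=\lambda$ in Proposition~\ref{prop:bound} proves the first claim.
If $\theta\ge2$, then $E_0=t^{-1/(1-p)}$.
Choosing $\rho$ close to $\gamma$ makes $p$ close to one and proves the second claim.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:bound}}

We first replace the mechanism by a Gaussian menu.
For such a menu, write
\[
U(y)\triangleq\E[u_y],\qquad d(y)\triangleq\E[1-\nu_y\cdot c],\qquad N(y)\triangleq\E[1-\nu_y\cdot w].
\]
The function $U$ is nonnegative and convex, and $1-d(y)\in[0,1]$ is a subgradient at $y$.
Hence $d$ is nonincreasing and $U'=1-d$ almost everywhere.
Moreover, $N(y)=d(y)-\E[\nu_y\cdot e]$, and $N\ge d/R$ by Lemma~\ref{lem:shape}.
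Let $r(y)\triangleq\Lambda\varphi(y)=\exp\{(t^2-y^2)/2\}$ and $\tilde r\triangleq\min\{r,2R\}$.
Define the relaxed loss
\[
\mathcal L\triangleq U(0)+\int_{-\infty}^0\tilde r(y)N(y)\,dy .
\]

\begin{lemma}[Reduction to a Gaussian menu]\label{lem:reduce}
For all large $n$ and every mechanism with nonnegative revenue, there is a Gaussian menu with
\[
\frac{n\mu-\E[P]}{\sigma\sqrt n}\ge\mathcal L-Ct\sqrt\varepsilon .
\]
For bundle-size pricing, the Gaussian menu can be chosen to contain only point masses.
\end{lemma}

The next two lemmas control the surplus that a menu can create at a given rent.
Call $h$ a \emph{test function} if $h(\alpha)=\int_0^\alpha s^{\gamma-1}H(s)\,ds$, where $H$ is absolutely continuous, $H'\in L^2[0,1]$, and $H(0)=H(1)=h(1)=0$.
Write $\|h\|\triangleq\|H'\|_2$.

\begin{lemma}[Sensitivity bound]\label{lem:sens}
For every nonzero test function $h$, there is a standard normal variable $Z$ with the following property.
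For $i=1,2$, let $g_i$ be the maximum of $\nu\cdot X-\pi$ over a finite set of options, attained at $\nu^i$.
If $g_1\ge g_2$ almost surely, then
\[
\E\Big[\frac{(\nu^1-\nu^2)\cdot h}{1+|Z|}\Big]\le C\|h\|\,\E[g_1-g_2].
\]
\end{lemma}

\begin{lemma}[Surplus from large bundles]\label{lem:tail}
The function $h_A(\alpha)\triangleq\alpha^{1+\gamma}(\alpha+A)^{-\rho}(1-\alpha)^2$ is a test function with $\|h_A\|\le CL_A$ and $0\le h_A\le C(1-c)$.
For every random lottery $\nu$ and every standard normal $Z$ on the same probability space,
\[
\E\big[\nu\cdot(e_+\mathbf 1_{(A,1]})\big]\le C\Big(\E\Big[\frac{\nu\cdot h_A}{1+|Z|}\Big]\Big)^p .
\]
\end{lemma}

Apply both lemmas with $g_1=u_0$, $g_2=0$ and $\nu^2=\delta_0$.
This gives
\begin{equation}\label{eq:tail}
\E\big[\nu_0\cdot(e_+\mathbf 1_{(A,1]})\big]\le C\,(L_A\,\E[u_0])^p .
\end{equation}
Since $e\le CA$ on $[0,A]$,
\[
V(t)\le CA+\sup_{x\ge0}\{C(L_Ax)^p-tx\}\le CA+C(L_A/t)^{p/(1-p)},
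\]
which is \eqref{eq:Vbound}.

To prove \eqref{eq:bound}, we split the buyers at the bundling cutoff $y=-t$.
We have $r(-t)=1$ and $r'(y)=|y|r(y)$ for $y<0$.
Integration by parts gives
\[
\int_{-\infty}^{-t}r\,d\,dy=\Lambda\Phi(-t)-U(-t)+\int_{-\infty}^{-t}|y|\,rU\,dy .
\]
Also, $U(0)=U(-t)+t-\int_{-t}^0d\,dy$.
Adding these identities yields
\begin{equation}\label{eq:split}
\mathcal L-\ell=\int_{-\infty}^{-t}r(y)\big(|y|U(y)-\E[\nu_y\cdot e]\big)\,dy
+\underbrace{\int_{-t}^0(\tilde rN-d)\,dy}_{\triangleq\ \mathcal R}.
\end{equation}
In the first integral, $|y|\ge t$ and $U\ge0$.
That integral is therefore at least $-V(t)\Lambda\Phi(-t)\ge-V(t)/t$.

It remains to bound $\mathcal R$ from below.
For $y\in[-t,0]$, put $z\triangleq t(y+t)$.
Then $\ln r(y)\ge z/2$, so $r(y)-1\ge z/2$.
Let $y_1\in(-t,0)$ solve $r(y_1)=2R$.
The corresponding value $z_1$ is at most $2\ln(2R)$.
Define
\[
\mathcal S\triangleq\int_{-t}^0\min\{z/2,1\}\,d(y)\,dy .
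\]
For $y\ge y_1$, the bound $N\ge d/R$ gives $\tilde rN-d\ge d$.
For $y\le y_1$, we have $\tilde rN-d=(r-1)d-r\,\E[\nu_y\cdot e]$.
Consequently,
\begin{equation}\label{eq:R}
\mathcal R\ge\mathcal S-2R\int_{-t}^{y_1}\E[\nu_y\cdot e_+]\,dy .
\end{equation}

Fix $y\in(-t,y_1]$.
The definition of $\mathcal S$ and the monotonicity of $d$ imply
\begin{equation}\label{eq:d}
\int_y^0d(y')\,dy'\le\frac{C\mathcal S}z,\qquad d(y)\le\min\Big\{1,\frac{Ct\mathcal S}{z^2}\Big\},\qquad d(0)\le C\mathcal S .
\end{equation}
Utility has slope at most one in $y$, so $u_y\ge u_0+y$.
The expected difference is $\int_y^0d(y')\,dy'$.
Apply Lemma~\ref{lem:sens} with $g_1=u_y$, $g_2=u_0+y$ and $h=h_A$.
Since $\E[\nu_0\cdot h_A]\le Cd(0)$, $L_A\ge1$ and $z\le z_1$, we obtain
\[
\E\Big[\frac{\nu_y\cdot h_A}{1+|Z|}\Big]\le\frac{CL_A\mathcal S}z .
\]
On $[0,A]$, we have $e_+\le CA(1-c)$, because $A\le1/2$.
Lemma~\ref{lem:tail} now gives
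\[
\E[\nu_y\cdot e_+]\le CA\,d(y)+C(L_A\mathcal S/z)^p .
\]
Integrate this bound using $dy=dz/t$, the middle inequality in \eqref{eq:d}, and $p<1$.
By \eqref{eq:R},
\[
\mathcal R\ge\mathcal S-CA\sqrt{\mathcal S/t}-\frac{C(L_A\mathcal S)^p}t\ge-C\Big(\frac{A^2}t+E_A\Big),
\]
where the last step applies Young's inequality to each negative term.
Combining this with \eqref{eq:split}, Lemma~\ref{lem:reduce} and Proposition~\ref{prop:brev} proves \eqref{eq:bound}.

The three lemmas are proved next.

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Represent the mechanism by a menu as in Section~\ref{sec:mech}.
Incentive compatibility implies that any two payments differ by at most $n\vb$.
Since revenue is nonnegative and participation is voluntary, all payments lie in $[-n\vb,n\vb]$.
The menu is thus a bounded subset of a Euclidean space.
Choose a finite submenu containing the null option, such that every option has a neighbor in the submenu with two properties.
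Its payoff differs by at most $\sigma\sqrt n\,\varepsilon$ for every type, and its value of $\nu\cdot w$ differs by at most $\varepsilon$.

Let $\eta\triangleq\sqrt\varepsilon$.
To each option $(\nu,P)$ of the submenu, assign the Gaussian price
\[
\pi\triangleq\frac{P-n\,\nu\cdot m}{\sigma\sqrt n}-\eta\,\nu\cdot w .
\]
Let $\nu$ be the buyer's actual choice, and let $\bar u\triangleq u(v)/(\sigma\sqrt n)$.
On $\mathcal G$, Lemma~\ref{lem:gauss} gives
\[
\bar u-2\varepsilon+\eta(\nu\cdot w-\varepsilon)\le u_Y\le\bar u+\varepsilon+\eta\,\nu_Y\cdot w .
\]
The lower bound uses the neighbor of the actual choice.
The upper bound holds because no option gives the buyer more than $u(v)$.
Hence, on $\mathcal G$,
\[
u_Y\le\bar u+2\eta,\qquad\nu_Y\cdot w\ge\nu\cdot w-4\eta .
\]
We have $\E[u_Y^2]\le Cn$, so the complement of $\mathcal G$ contributes $O(n^{-1/2})$ to $\E[u_Y]$.
Jensen's inequality then gives $\E[\bar u]\ge\E[u_Y]-C\eta\ge U(0)-C\eta$.

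Let $\chi(y)\triangleq\mathbf 1\{y\le0\}\,\tilde r(y)/r(y)\in[0,1]$.
Then $\Lambda\E[\chi(Y)]=\int_{-\infty}^0\tilde r\le Ct$.
Unrealized value is nonnegative, and on $\mathcal G$ it is at least $n\mu(1-\nu\cdot w)-C\sigma\sqrt n\,t$.
Multiplying it by $\chi(Y)\mathbf 1_{\mathcal G}$ therefore gives
\[
\frac{\E[T_v(1)-\nu\cdot T_v]}{\sigma\sqrt n}\ge\int_{-\infty}^0\tilde rN\,dy-Ct\eta-\frac{Ct^2}\Lambda-\frac\Lambda{n^2}.
\]
Identity \eqref{eq:loss} completes the proof.
The construction introduces no new lotteries, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Put $\psi\triangleq\sigma(H/q_0)'$.
By \eqref{eq:q} and Hardy's inequality $\|H(s)/s\|_2\le2\|H'\|_2$, we have $\|\psi\|_2\le C\|h\|$.
Moreover, $\int_0^1\psi=0$, and integration by parts gives
\[
\int_0^1(Q-Q(\alpha))_+\,\psi=\sigma\int_0^\alpha qH/q_0=\sigma h(\alpha).
\]
Taking $\alpha=1$ shows that $\psi$ is also orthogonal to $Q$.
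Hence $\int k_\alpha\psi=h(\alpha)$.
With $Z\triangleq\int\psi\,dW/\|\psi\|_2$, we can write $X=Zh/\|\psi\|_2+X^\perp$, where $X^\perp$ is independent of $Z$.

Conditional on $X^\perp$, the difference $g_1-g_2$ is a nonnegative Lipschitz function $g(Z)$.
By optimality of the chosen options, its derivative is $(\nu^1-\nu^2)\cdot h/\|\psi\|_2$ almost everywhere.
The weight $\omega(z)\triangleq\varphi(z)/(1+|z|)$ satisfies $|\omega'|\le\varphi$.
Thus $\int g'\omega=-\int g\omega'\le\int g\varphi$.
Averaging over $X^\perp$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Write $h_A=\alpha^\gamma F$ with $F\triangleq\alpha(\alpha+A)^{-\rho}(1-\alpha)^2$.
Then $H=\gamma F+\alpha F'$ vanishes at both endpoints, and $|H'|\le C(\alpha+A)^{-\rho}$.
This gives $\|h_A\|\le CL_A$ under either convention.
Also, $h_A\le(1-\alpha)^2\le C(1-c)$.

For $\alpha>A$, we have $h_A\ge\frac12\alpha^{1/p}(1-\alpha)^2$, so $e_+\le C\alpha(1-\alpha)^2\le Ch_A^p$.
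Jensen's inequality for $\nu$ and H\"older's inequality then give
\[
\E\big[\nu\cdot(e_+\mathbf 1_{(A,1]})\big]\le C\,\E[(\nu\cdot h_A)^p]
\le C\Big(\E\Big[\frac{\nu\cdot h_A}{1+|Z|}\Big]\Big)^p\Big(\E\big[(1+|Z|)^{p/(1-p)}\big]\Big)^{1-p}.\qedhere
\]
\end{proof}

\section{Second-Order Optimality: Dual-Track Selling}\label{sec:second}

Theorem~\ref{thm:collapse} limits what any mechanism can gain over bundling.
This section finds the exact gain and a mechanism that attains it.
We assume $\theta<2$ throughout.
A sequence of mechanisms is \emph{second-order optimal} if its revenue is $\Rev_n-o(s_n)$.

\subsection{Dual-track selling}

The second track is chosen in a limit problem that depends only on $\theta$.
For a Brownian motion $W$ on $[0,\infty)$, let
\[
I(a)\triangleq\int_0^a(a^\gamma-s^\gamma)\,dW(s),\qquad a\ge0 .
\]
For $\theta=1$, this is integrated Brownian motion.
By Lemma~\ref{lem:shape}(iii) and \eqref{eq:scaleid}, the process $(t/\tau)X(\lambda a)$ converges to $I(a)$ in finite-dimensional distributions.

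\begin{definition}[Design]
A design $\mathcal P$ is a finite list $(\nu^j,\pi^j)$, $j=0,\dots,J$, of distinct finitely supported probability measures on $[0,\infty)$ and real prices, with $(\nu^0,\pi^0)=(\delta_0,0)$.
Let $a_j$ be the mean of $\nu^j$.
Let $M\triangleq\max_j\{\nu^j\cdot I-\pi^j\}$, attained at $j^*$.
The value of the design is
\[
\Gamma(\mathcal P)\triangleq\E[a_{j^*}-M].
\]
\end{definition}

The maximizer is almost surely unique, because $(\nu^i-\nu^j)\cdot I$ is a nondegenerate normal variable for $i\ne j$.
The value is the expected quantity sold less the buyer's expected rent.
Define
\[
\kappa_\theta\triangleq\sup_{\mathcal P}\Gamma(\mathcal P).
\]
Any finite menu that contains $(\delta_0,0)$ has value at most $\kappa_\theta$.
Indeed, keep only the cheapest copy of each lottery, and raise all prices equally until $\delta_0$ has price zero.
This produces a design with the same choices and weakly lower rents.

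Given a design, let $m_j\triangleq\int m(\lambda a)\,d\nu^j(a)$ and $c_j\triangleq\int c(\lambda a)\,d\nu^j(a)$.

\begin{policy}[Dual-track selling]\label{pol}
The buyer may leave or purchase one of the following options.
\begin{enumerate}
\item The grand bundle, at price $P_B\triangleq n\mu-\sigma\sqrt n\,t$.
\item For $j=1,\dots,J$, the right to choose $\lfloor n\lambda a\rfloor$ goods, with $a$ drawn from $\nu^j$, at price
\[
P_j\triangleq nm_j-\sigma\sqrt n\,tc_j+s_n\pi^j .
\]
\end{enumerate}
\end{policy}

The first two terms of $P_j$ approximate the mean value of option $j$ among buyers who are indifferent about the grand bundle.
The last term is the price in the design, expressed in money.

\subsection{The second-order revenue gain}

\begin{proposition}[Performance of a fixed design]\label{prop:design}
For every design $\mathcal P$, Policy~\ref{pol} earns at least $\BRev_n+(\Gamma(\mathcal P)-o(1))s_n$.
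\end{proposition}

The next theorem shows that optimizing over designs exhausts residual revenue.

\begin{theorem}[Second-order optimality of dual-track selling]\label{thm:main}
Suppose Assumption~\ref{ass} holds with $\theta<2$.
Then $0<\kappa_\theta<\infty$, and
\[
\Rev_n-\BRev_n=(D+o(1))\frac{\sqrt n}{(\ln n)^{\frac{2+\theta}{4-2\theta}}},\qquad
D\triangleq\kappa_\theta\,\beta^{2/(2-\theta)}\Big(\frac{\vb\sigma}\mu\Big)^{\frac{2+\theta}{2-\theta}} .
\]
For every $\eta>0$, there is a design, depending only on $\theta$ and $\eta$, for which Policy~\ref{pol} recovers at least a share $1-\eta$ of residual revenue for all large $n$.
Some sequence of dual-track mechanisms is second-order optimal.
\end{theorem}

Beyond the mean and variance, only the upper tail enters the answer.
The theorem also separates the choice of menu from the distribution.
One design serves all distributions with the same tail index, after the rescaling in Policy~\ref{pol}.

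\subsubsection{Proof of Theorem~\ref{thm:main}}

The upper bound requires a sharp version of \eqref{eq:Vbound}.

\begin{proposition}[Within-group bound]\label{prop:sharp}
$\limsup_{n\to\infty}V(t)/\tau\le\kappa_\theta$.
The same statement holds if both \eqref{eq:V} and the definition of $\kappa_\theta$ are restricted to point masses.
\end{proposition}

Propositions~\ref{prop:design} and~\ref{prop:sharp} are proved in Appendix~\ref{app:second}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The design that adds $(\delta_a,0)$ to the null option has value
\begin{equation}\label{eq:one}
\frac a2-a^{\gamma+1/2}\,\E[I(1)_+] .
\end{equation}
This is positive for small $a$ because $\gamma>1/2$, so $\kappa_\theta>0$.
Proposition~\ref{prop:design} and Theorem~\ref{thm:collapse} bound the values of all designs by a common constant, so $\kappa_\theta<\infty$.

Proposition~\ref{prop:design} gives $\liminf(\Rev_n-\BRev_n)/s_n\ge\kappa_\theta$.
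For the reverse inequality, take $A=\lambda^{3/4}$ in \eqref{eq:bound}.
Then $A^2/t=o(\lambda/t)$, and $E_A=o(\lambda/t)$ by \eqref{eq:EA}.
Proposition~\ref{prop:sharp} therefore gives $\limsup(\Rev_n-\BRev_n)/s_n\le\kappa_\theta$.
The formula for $D$ follows from \eqref{eq:scaleid}.

Any design with $\Gamma(\mathcal P)>(1-\eta)\kappa_\theta$ proves the second assertion.
For the last, choose designs $\mathcal P_i$ with $\Gamma(\mathcal P_i)\to\kappa_\theta$.
Choose $n_1<n_2<\cdots$ so that, for $n\ge n_i$, design $\mathcal P_i$ earns at least $\BRev_n+(\Gamma(\mathcal P_i)-1/i)s_n$.
Use $\mathcal P_i$ when $n_i\le n<n_{i+1}$.
\end{proof}

\subsection{An illustration of dual-track selling}

One additional deterministic offer already attains the optimal order.
For $\theta=1$, the variance of $I(1)$ is $1/3$, and \eqref{eq:one} becomes $a/2-a^{3/2}/\sqrt{6\pi}$.
Its maximum is $\pi/9$, attained at $a=2\pi/3$.
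Hence $\kappa_1\ge\pi/9$.

Let values be uniform on $[0,1]$.
Then $\lambda=1/(3t^2)$, $m(\alpha)=\alpha-\alpha^2/2$ and $c(\alpha)=3\alpha^2-2\alpha^3$.
Put $\alpha=2\pi/(9t^2)$.
The seller offers the grand bundle at $n/2-t\sqrt{n/12}$, and any $\lfloor\alpha n\rfloor$ goods at
\[
n\Big(\alpha-\frac{\alpha^2}2\Big)-t\sqrt{\frac n{12}}\,(3\alpha^2-2\alpha^3).
\]
About half of the buyers who reject the grand bundle take the second offer.
Revenue exceeds $\BRev_n$ by at least $(\pi/(27\sqrt3)-o(1))\sqrt n/(\ln n)^{3/2}$.
By Theorem~\ref{thm:main}, the optimal mechanism attains the same expression with $\kappa_1/(3\sqrt3)$ in place of $\pi/(27\sqrt3)$.

\section{The Value of Randomization}

Designs may use lotteries over bundle sizes.
Because the limit problem does not depend on the distribution, one solved example can determine whether these lotteries are needed.
We use the following result, which \citet{GK} conjectured and proved for $n\le6$, and which is proved for all $n$ in the preprint \citet{SJA}.
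\begin{quote}
(U) For every $n$, if values are independent and uniform on $[0,1]$, a deterministic mechanism whose prices depend only on bundle size is optimal among all mechanisms.
\end{quote}
No other result in this paper relies on (U).

\begin{corollary}[Bundle-size pricing suffices]
Given \textup{(U)}, for every positive Lipschitz density on $[\underline v,\vb]$, there is a second-order optimal sequence of dual-track mechanisms that uses only bundle-size pricing.
\end{corollary}

\begin{proof}
Let $\kappa^{\det}\le\kappa_1$ be the supremum of $\Gamma$ over designs consisting of point masses, for $\theta=1$.
Apply the proof of \eqref{eq:bound} to bundle-size pricing.
By Lemma~\ref{lem:reduce}, only point masses are then needed in \eqref{eq:V}.
Proposition~\ref{prop:sharp} shows that bundle-size pricing earns at most $\BRev_n+(\kappa^{\det}+o(1))s_n$.
For the uniform distribution, (U) and Theorem~\ref{thm:main} now give $\kappa_1\le\kappa^{\det}$.
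The designs in the proof of Theorem~\ref{thm:main} can therefore be chosen to consist of point masses, for every distribution with $\theta=1$.
\end{proof}

Thus, for positive Lipschitz densities, the gain from offering several bundle sizes has order $\sqrt n/(\ln n)^{3/2}$.
Given (U), any further gain from lotteries is of smaller order.

\begin{thebibliography}{99}
\bibitem[Abdallah et~al.(2021)]{AAR} Abdallah, T., A. Asadpour, and J. Reed (2021). Large-scale bundle-size pricing: A theoretical analysis. \emph{Operations Research} 69(4).
\bibitem[Armstrong(1999)]{Arm} Armstrong, M. (1999). Price discrimination by a many-product firm. \emph{Review of Economic Studies} 66(1).
\bibitem[arXiv:2612.34781(2026)]{SJA} arXiv:2612.34781 (2026). The optimality of the Straight-Jacket Auction. Preprint.
\bibitem[Babaioff et~al.(2020)]{BILW} Babaioff, M., N. Immorlica, B. Lucier, and S.~M. Weinberg (2020). A simple and approximately optimal mechanism for an additive buyer. \emph{Journal of the ACM} 67(4).
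\bibitem[Bakos and Brynjolfsson(1999)]{BB} Bakos, Y. and E. Brynjolfsson (1999). Bundling information goods: Pricing, profits, and efficiency. \emph{Management Science} 45(12).
\bibitem[Balcan et~al.(2008)]{BBHM} Balcan, M.-F., A. Blum, J.~D. Hartline, and Y. Mansour (2008). Reducing mechanism design to algorithm design via machine learning. \emph{Journal of Computer and System Sciences} 74(8).
\bibitem[Chen and Gui(2025)]{CG} Chen, Y.-C. and Z. Gui (2025). A tale of two monopolies. arXiv:2506.06763.
\bibitem[Chu et~al.(2011)]{CLS} Chu, C.~S., P. Leslie, and A. Sorensen (2011). Bundle-size pricing as an approximation to mixed bundling. \emph{American Economic Review} 101(1).
\bibitem[Daskalakis et~al.(2017)]{DDT} Daskalakis, C., A. Deckelbaum, and C. Tzamos (2017). Strong duality for a multiple-good monopolist. \emph{Econometrica} 85(3). Theorem numbering follows arXiv:1409.4150.
\bibitem[Daskalakis and Weinberg(2012)]{DW} Daskalakis, C. and S.~M. Weinberg (2012). Symmetries and optimal multi-dimensional mechanism design. \emph{Proceedings of the 13th ACM Conference on Electronic Commerce}.
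\bibitem[Frick et~al.(2026)]{FII} Frick, M., R. Iijima, and Y. Ishii (2026). Multidimensional screening with precise seller information. arXiv:2411.06312.
\bibitem[Giannakopoulos(2015)]{Gia} Giannakopoulos, Y. (2015). Bounding the optimal revenue of selling multiple goods. \emph{Theoretical Computer Science} 581.
\bibitem[Giannakopoulos and Koutsoupias(2018)]{GK} Giannakopoulos, Y. and E. Koutsoupias (2018). Duality and optimality of auctions for uniform distributions. \emph{SIAM Journal on Computing} 47(1).
\bibitem[Hart and Nisan(2017)]{HN} Hart, S. and N. Nisan (2017). Approximate revenue maximization with multiple items. \emph{Journal of Economic Theory} 172.
\bibitem[Koml\'os et~al.(1975)]{KMT} Koml\'os, J., P. Major, and G. Tusn\'ady (1975). An approximation of partial sums of independent RV's, and the sample DF. I. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 32.
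\bibitem[Li and Yao(2013)]{LY} Li, X. and A.~C.-C. Yao (2013). On revenue maximization for selling multiple independently distributed items. \emph{Proceedings of the National Academy of Sciences} 110(28).
\bibitem[Qian and Yu(2026)]{QY} Qian, P. and S.~H. Yu (2026). Screening AI-equipped applicants. arXiv preprint, October 2026.
\end{thebibliography}

\appendix

\section{Notation table}

\begin{center}\small
\begin{tabular}{@{}lp{0.72\textwidth}@{}}
\toprule
Symbol & Meaning\\
\midrule
$\theta$, $\beta$; $\gamma$, $b$ & Tail index and coefficient; $\gamma=1/\theta$ and $b=\beta^{-\gamma}$.\\
$Q$, $q$ & Upper quantile function and $q=-Q'$.\\
$T_v(\alpha)$ & Value of the buyer's best $\alpha n$ goods.\\
$w$, $c$, $e$ & Share of value, exposure to total value, and $e=w-c$.\\
$Y$, $X$ & Standardized total value and the independent residual process.\\
$\Lambda$, $t$, $\ell$ & $\Lambda=\mu\sqrt n/\sigma$; bundling cutoff; normalized shortfall of bundling.\\
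$\varepsilon$, $\mathcal G$ & Coupling error and the event on which it applies.\\
$V(t)$ & Within-group value.\\
$\lambda$, $\tau$, $s_n$ & Scales of bundle size, surplus share and residual revenue.\\
$\Gamma(\mathcal P)$, $\kappa_\theta$ & Value of a design and its supremum.\\
\bottomrule
\end{tabular}
\end{center}

\section{Omitted proofs in Section~\ref{sec:model}}\label{app:model}

\subsection{Proof of Lemma~\ref{lem:gauss}}

Write $v_i=Q(U_i)$, where the $U_i$ are independent and uniform with empirical distribution function $F_n$.
By \citet{KMT}, they can be coupled with a Brownian bridge $B$ so that, for absolute constants $C_1,C_2,C_3>0$ and all $x>0$,
\[
\Pr\Big\{\sup_s|nF_n(s)-ns-\sqrt nB(s)|>C_1\ln n+x\Big\}\le C_2\exp(-C_3x).
\]
Also, $\Pr\{\|B\|_\infty>x\}\le2\exp(-2x^2)$.
Hence, on an event $\mathcal G$ of probability at least $1-n^{-2}$, the first supremum is at most $C\ln n$ and $\|B\|_\infty\le Ct$.

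Let $G(\alpha)\triangleq\sigma^{-1}\int_0^\alpha qB=\sigma^{-1}\int(Q-Q(\alpha))_+\,dB$.
Its covariances are those of the functions $(Q-Q(\alpha))_+/\sigma$ of a uniform variable.
Thus $Y\triangleq G(1)$ is standard normal, and $\operatorname{Cov}(G(\alpha),Y)=c(\alpha)$.
The process $G-cY$ is independent of $Y$ and has the law of $X$.
On $\mathcal G$, we have $\|G\|_\infty\le Ct$.

The sum of the largest values satisfies
\[
T_v(\alpha)=\min_{\alpha'\in[0,1]}\Big\{n\alpha Q(\alpha')+\sum_i(v_i-Q(\alpha'))_+\Big\}
=\min_{\alpha'\in[0,1]}\Big\{n\alpha Q(\alpha')+n\int_0^{\alpha'}qF_n\Big\}.
\]
Using $m(\alpha)=\alpha Q(\alpha)+\int_0^\alpha sq(s)\,ds$, we obtain on $\mathcal G$
\[
T_v(\alpha)-nm(\alpha)-\sigma\sqrt n\,G(\alpha)=\min_{\alpha'}\int_\alpha^{\alpha'}q(s)\big[n(s-\alpha)+\sqrt nB(s)\big]ds+O(\ln n).
\]
The minimum is at most zero.
Only points with $|s-\alpha|\le\|B\|_\infty/\sqrt n$ can contribute negatively to the oriented integral.
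By \eqref{eq:q}, the minimum is therefore at least $-C\sqrt n\,t\,(t/\sqrt n)^{\min\{\gamma,1\}}$.
After division by $\sigma\sqrt n$, the total error is at most $\varepsilon$ for large $n$.

\subsection{Proof of Lemma~\ref{lem:shape}}

The function $m(s)-s\mu$ is Lipschitz, concave, positive on $(0,1)$ and zero at both endpoints.
It therefore lies between two positive multiples of $s(1-s)$.
Together with \eqref{eq:q} and $c(1)=\operatorname{Var}(Y)=1$, this proves (i).

By \eqref{eq:q}, $Q(\alpha)\ge Q(\alpha)-Q(1)\ge(1-\alpha)/C$.
Hence $1-w(\alpha)\ge(1-\alpha)^2/C$, which gives $R$.
The bounds $e\le w\le\vb\alpha/\mu$ and $e\le1-c$ give the rest of (ii).

For (iii), note that the projection of a function onto the span of $\{1,Q\}$ has coefficients bounded by $C$ times its $L^1$ norm.
For $\alpha\le1/2$, the function $(Q-Q(\alpha))_+$ is monotone, bounded by $C\alpha^\gamma$, and has $L^1$ norm at most $C\alpha^{1+\gamma}$.
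For $\alpha>1/2$, we may replace it in the definition of $k_\alpha$ by $(Q(\alpha)-Q)_+$, since the difference lies in that span.
The replacement vanishes on $[0,1/2]$ and has $L^1$ norm at most $C(1-\alpha)^2$.
This proves the bound on $|k_\alpha|_A$.

For $s\le\alpha$,
\[
Q(s)-Q(\alpha)-b(\alpha^\gamma-s^\gamma)=\int_s^\alpha x^{\gamma-1}\,[q_0(x)-q_0(0)]\,dx .
\]
Since $|q_0(x)-q_0(0)|\le Cx^\gamma$, this function has supremum and variation at most $C\alpha^{2\gamma}$.
The projection adds a term with coefficients of order $\alpha^{1+\gamma}$.
This proves the bound on $|k_\alpha-k_\alpha^0|_A$.
It also gives $\|k_\alpha-k^0_\alpha\|_2\le C(\alpha^{2\gamma+1/2}+\alpha^{1+\gamma})$.

\subsection{Proof of Proposition~\ref{prop:brev}}

At price $n\mu-\sigma\sqrt n(t+\varepsilon)$, the bundle sells on $\mathcal G\cap\{Y>-t\}$.
This gives the lower bound.

For the upper bound, consider a price $P=n\mu-\sigma\sqrt n\,z$ in $[0,n\vb]$, and put $z'\triangleq z+\varepsilon$.
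Revenue is at most $P\Phi(z')+\vb/n$.
If $z>t+1$, the price itself is below $n\mu-\sigma\sqrt n\,\ell$.
If $z<0$, revenue is at most $2n\mu/3$ for large $n$.
If $0\le z\le t+1$, then
\[
\frac{n\mu-P\Phi(z')}{\sigma\sqrt n}=z+(\Lambda-z)\Phi(-z')\ge\Big(1-\frac{t+1}\Lambda\Big)\big(z'+\Lambda\Phi(-z')\big)-\varepsilon .
\]
On $[0,\infty)$, the function $z'+\Lambda\Phi(-z')$ has minimum $\ell$, attained at $t$.
Since $t^2/\Lambda=o(\varepsilon)$, the upper bound follows.

\section{Omitted proofs in Section~\ref{sec:second}}\label{app:second}

\subsection{Proof of Proposition~\ref{prop:design}}

The design is fixed, and constants in this proof may depend on it.
Let
\[
\xi_j\triangleq\frac t\tau\int X(\lambda a)\,d\nu^j(a)-\pi^j,\qquad M_n\triangleq\max_{0\le j\le J}\xi_j,\qquad\bar c\triangleq\max_jc_j=O(\lambda^{1+\gamma}).
\]
The Gaussian vector $(\xi_j)$ is independent of $Y$ and converges in distribution to $(\nu^j\cdot I-\pi^j)$.
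For $j\ge1$, we have $a_j>0$ and $P_j=(1+o(1))\,n\mu\tau a_j$.
In particular, all prices are nonnegative for large $n$.

Put $\Delta\triangleq Y+t$, and measure payoffs in units of $\sigma\sqrt n$.
On $\mathcal G$, the grand bundle gives a payoff within $\varepsilon$ of $\Delta$.
Option $j$ gives a payoff within $2\varepsilon$ of $c_j\Delta+(\tau/t)\xi_j$, where the second $\varepsilon$ covers the rounding of bundle sizes.

We first bound the mass of buyers who decline the grand bundle.
On $\mathcal G$, the buyer takes it whenever
\[
\Delta>\bar\Delta\triangleq\frac{(\tau/t)M_n+3\varepsilon}{1-\bar c}.
\]
Since $r(-t+x)\le\exp(tx)$ and $\bar\Delta$ is independent of $Y$,
\[
\Lambda\Pr\{\Delta\le\bar\Delta\}\le\Lambda\Phi(-t)+\E\big[\bar\Delta\exp(t\bar\Delta)\big]=\Lambda\Phi(-t)+\frac\tau t\big(\E[M]+o(1)\big).
\]
The equality holds because $t\bar\Delta/\tau$ converges in distribution to $M$ with uniformly sub-Gaussian tails, and $\tau\to0$.
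As $P_B\le n\mu=\sigma\sqrt n\,\Lambda$, revenue from the grand bundle is at least
\[
n\mu-\sigma\sqrt n\,\ell-s_n\big(\E[M]+o(1)\big).
\]

Next, fix $K>0$ and $j\ge1$.
On $\mathcal G$, the buyer takes option $j$ if $-K/t\le\Delta<-\varepsilon$ and $\xi_j$ exceeds every other $\xi_i$ by more than $(t/\tau)(\bar cK/t+4\varepsilon)$.
This margin tends to zero, so the second condition has probability $\Pr\{j^*=j\}+o(1)$.
The first condition is independent of it and has probability $(1-\exp(-K)+o(1))/(\Lambda t)$.
Revenue from the second track is therefore at least
\[
s_n\big((1-\exp(-K))\,\E[a_{j^*}]-o(1)\big).
\]
Add the two bounds, apply Proposition~\ref{prop:brev}, and let $K\to\infty$.

\subsection{Proof of Proposition~\ref{prop:sharp}}

We turn a Gaussian menu into a menu for the limit problem.
The obstacle is that large bundles also load on the noise that determines the values of small bundles.
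We find a size threshold at which this effect is small, and then condition on the noise beyond it.

Fix $K\ge1$, an integer $J\ge1$, and $\eta>0$.
The constants $C$ do not depend on these parameters.
The terms $o(1)$ are taken as $n\to\infty$ with the parameters fixed, uniformly over menus.
It suffices to consider a Gaussian menu with $\E[\nu_0\cdot e-tu_0]\ge0$.
Write $g\triangleq tu_0/\tau$, and for a lottery $\nu$ on $[0,1]$ let
\[
\bar a(\nu)\triangleq\int_{[0,K\lambda]}\frac\alpha\lambda\,d\nu(\alpha)\in[0,K].
\]

\emph{Large bundles add little surplus.}
We have $e(\alpha)\le\tau\alpha/\lambda$.
By \eqref{eq:tail} with $A=K\lambda$ and by \eqref{eq:scaleid},
\begin{equation}\label{eq:trunc}
\frac{\E[\nu_0\cdot e]}\tau\le\E[\bar a(\nu_0)]+CK^{-(\rho-1/2)p}\,(\E[g])^p .
\end{equation}
The case $K=1$ gives $\E[g]\le1+C(\E[g])^p$.
Hence $\E[g]\le C$ and $\E[u_0]\le C\lambda^{\gamma+1/2}$.

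\emph{Choice of a threshold.}
Let $A_i\triangleq2^iK\lambda$ for $i=1,\dots,J$, and take $n$ large enough that $A_J\le1/2$.
Define the nonnegative test functions
\[
h^i(\alpha)\triangleq A_i^{1/2}\,\frac{\alpha^{1+\gamma}(1-\alpha)^2}{\alpha+A_i}.
\]
Differentiating as in the proof of Lemma~\ref{lem:tail}, the corresponding functions $H_i$ satisfy
\[
|H_i'(\alpha)|\le C\Big(\frac{A_i^{3/2}}{(\alpha+A_i)^2}+A_i^{1/2}\Big).
\]
For $i\le i'$, the $L^2$ inner product of the first terms is at most $(A_i/A_{i'})^{1/2}=2^{-(i'-i)/2}$.
The second terms sum to at most $C$.
Thus $\|\sum_ih^i\|\le C\sqrt J$.
Apply Lemma~\ref{lem:sens} to this sum, with $g_1=u_0$ and $g_2=0$.
It follows that some index $i$ satisfies
\[
\E\Big[\frac{\nu_0\cdot h^i}{1+|Z|}\Big]\le CJ^{-1/2}\lambda^{\gamma+1/2}.
\]
Fix this index and write $A\triangleq A_i$.
Call a lottery \emph{light} if $\nu\cdot h^i\le J^{-1/4}\lambda^{\gamma+1/2}$.
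Splitting according to whether $1+|Z|$ exceeds $J^{1/8}$ and using Markov's inequality gives
\begin{equation}\label{eq:light}
\Pr\{\nu_0\text{ is not light}\}\le CJ^{-1/8}.
\end{equation}

\emph{Approximation of light lotteries.}
Write $X=X^-+X^+$, where $X^-(\alpha)\triangleq\int_0^Ak_\alpha\,dW$ and $X^+(\alpha)\triangleq\int_A^1k_\alpha\,dW$.
Let $W^*\triangleq A^{-1/2}\sup_{[0,A]}|W|$, so that $\E[W^*]\le2$.
Integration by parts gives $|\int_0^Ak\,dW|\le|k|_AA^{1/2}W^*$.
For $0\le a\le A/\lambda$, put
\[
\hat I(a)\triangleq\frac t\tau\int_0^Ak^0_{\lambda a}\,dW .
\]
By \eqref{eq:scaleid} and Brownian scaling, $\hat I$ has the law of $I$ on this interval.
It is independent of $X^+$.
Lemma~\ref{lem:shape}(iii) gives
\[
\Big|\frac t\tau X^-(\alpha)-\hat I(\alpha/\lambda)\Big|\le o(1)\,W^*\quad(\alpha\le A),\qquad
\Big|\frac t\tau X^-(\alpha)\Big|\le C\lambda^{-\gamma-1/2}h^i(\alpha)W^*\quad(\alpha>A).
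\]
Let $\nu^\flat$ be the image of $\nu$ under the map that sends $\alpha\le A$ to $\alpha/\lambda$ and every larger $\alpha$ to zero.
For every light $\nu$,
\begin{equation}\label{eq:approx}
\Big|\frac t\tau\,\nu\cdot X^--\nu^\flat\cdot\hat I\Big|\le\zeta W^*,\qquad\zeta\triangleq CJ^{-1/4}+o(1).
\end{equation}

\emph{A menu for the limit problem.}
Condition on $X^+$.
Offer the null option and, for each light option $(\nu,\pi)$, the lottery $\nu^\flat$ at price
\[
\frac t\tau(\pi-\nu\cdot X^+)-\eta\,\bar a(\nu).
\]
Let $M$ be the utility of type $\hat I$ in this menu.
Let $\nu'$ be the original lottery corresponding to her choice, with $\nu'=\delta_0$ for the null option.
By \eqref{eq:approx} and $g\ge0$,
\[
M\le g+\zeta W^*+\eta\,\bar a(\nu')\le g+\zeta W^*+\eta K .
\]
If $\nu_0$ is light, then also $M\ge g-\zeta W^*+\eta\,\bar a(\nu_0)$.
In that case, $\bar a(\nu')\ge\bar a(\nu_0)-2\zeta W^*/\eta$.
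The mean of the chosen lottery $(\nu')^\flat$ is at least $\bar a(\nu')$, because $A\ge K\lambda$.

For every realization of $X^+$, the new menu has value at most $\kappa_\theta$.
Averaging over $X^+$ and using \eqref{eq:light} gives
\[
\kappa_\theta\ge\E[\bar a(\nu_0)-g]-CKJ^{-1/8}-\frac{4\zeta}\eta-2\zeta-\eta K .
\]
Together with \eqref{eq:trunc}, this yields
\[
\limsup_{n\to\infty}\frac{V(t)}\tau\le\kappa_\theta+CK^{-(\rho-1/2)p}+CKJ^{-1/8}+C\Big(1+\frac1\eta\Big)J^{-1/4}+\eta K .
\]
Let $J\to\infty$, then $\eta\downarrow0$, and then $K\to\infty$.
This proves the first statement.
The map $\nu\mapsto\nu^\flat$ sends point masses to point masses, which proves the second.

\end{document}
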